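# The Speed of Social Learning and the Price of Ending Statistical Discrimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a hiring market in which myopic firms predict skill by least squares and learn only from the workers they hire. For every distribution of applicant pools, we determine the worst-case regret over all statistical models of complexity $d$. We do so under laissez-faire, under the best subsidy scheme with a given budget, and under the best scheme with a given duration. The upper and lower bounds differ only by a polynomial in the pool size $K$. Laissez-faire learns in every model if and only if each group of applicants sometimes fills an entire pool. With $K\ge3$ independent applicants per pool, its regret over $N$ rounds is $\Theta(N\min\{1,K(d/N)^{1/K}\})$. For fixed $K$, a budget $B$ between $d$ and $\sqrt{dN}$ lowers this to order $(dN)^{1-1/K}B^{2/K-1}$. Reaching the optimal rate $\sqrt{dN}$ requires subsidies that last for a constant fraction of the horizon.

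## 1 Introduction

*Statistical discrimination* can be sustained by missing data alone. Firms that underrate a group rarely hire from it, so the evidence that would correct them does not arrive. Komiyama and Noda (2020) formalized this feedback in a bandit model with linear skills and Gaussian characteristics. They found that laissez-faire has $\tilde O(\sqrt N)$ regret when each of two symmetric groups sends one candidate per round. When about $\log N$ majority candidates face one minority candidate, the minority can be excluded throughout. A temporary subsidy of total size $\tilde O(1)$ restores $\tilde O(\sqrt N)$ regret.

Their guarantees for laissez-faire and for temporary subsidies rely on the Gaussian linear specification. In it, an underrated group still produces the best-looking candidate from time to time. Screening models with group intercepts, bounded scores or nonlinear terms need not behave this way. Three questions therefore remain. When does the market correct itself, and how fast? How much must a government pay to do better? How long must it keep paying?

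This paper answers these questions for every distribution of applicant pools, in the worst case over all models of complexity $d$. The answers come from one optimization problem. Suppose that firms underrate each applicant $x$ by $\phi(x)$. If they always hire the least underrated member of the pool $S$, evidence against their belief accumulates at the rate $\mathbb E\min_{x\in S}\phi(x)^2$. We prove that regret per round is of the order of the largest average underestimation for which this rate is at most $d/N$. A budget $B$ adds the constraint $\phi\le d/B$. A program that lasts $\tau$ rounds adds instead the constraint $\mathbb E\phi^2\le d/\tau$.

The table gives the resulting regret in two leading cases, up to factors that depend only on $K$.

| Applicant pools | Laissez-faire | Budget $B\in[d,\sqrt{dN}]$ | Duration $\tau\in[d,N]$ |
|---|---|---|---|
| $K\ge3$ independent applicants | $d^{1/K}N^{1-1/K}$ | $(dN)^{1-1/K}B^{2/K-1}$ | $\min\{d^{1/K}N^{1-1/K},\ \sqrt{dN}\,(N/\tau)^{\frac{K-2}{2K-2}}\}$ |
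| Fixed number from each group | $N$ | $dN/B$ | $N\sqrt{d/\tau}$ |

The results have three implications. First, when applicants are independent, a greedy market learns without any parametric structure or any condition on the spread of characteristics. Its speed is set by the number of applicants per job. Second, a single subsidy rule attains the optimal tradeoff between money and regret. It pays for applicants whom the market is unlikely to hire, and it does not need to be told which groups are disadvantaged. Third, in both rows of the table, a program that is short relative to the horizon cannot attain the optimal rate, however large its budget.

## 2 Related Literature

**Statistical Discrimination.** The classical theories explain unequal treatment by noisy signals or self-fulfilling investment (Phelps, 1972; Arrow, 1973; Coate and Loury, 1993). Komiyama and Noda (2020), Li, Raymond and Bergman (2020) and Lepage (2024) study the channel considered here, in which hiring determines what employers learn. We follow the market and subsidy model of Komiyama and Noda, but replace Gaussian linear skills by an arbitrary bounded model. Our worst-case bounds are consistent with their better guarantees for that specification.

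**Multi-armed Bandit.** Laissez-faire is the greedy bandit algorithm. It fails with positive probability in unstructured problems (Banihashem et al., 2023). It succeeds in linear models under diversity, smoothing or anti-concentration conditions (Kannan et al., 2018; Bastani, Bayati and Khosravi, 2021; Oh, Iyengar and Zeevi, 2021; Raghavan et al., 2023; Kim and Oh, 2024). Wang, Hong and Wang (2026) treat general models under a KL-regularized objective, for which the plug-in policy is itself randomized.

The closest work is Slivkins, Xu and Zuo (2025). They characterize asymptotic success for each finite reward structure, with finitely many contexts and instance-dependent constants. They also observe that their condition makes learning easy for almost any algorithm, and our laissez-faire upper bound has the same character. Their examples led them to suggest that greedy needs a parametric model. Theorem 1 shows that it does not when applicants are independent. To our knowledge, Theorems 2 and 3 give the first matching worst-case rates for greedy with general models.

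**Social Learning.** Frazier et al. (2014) characterize the tradeoff between payments and reward in discounted Bayesian bandits. Wang and Huang (2018) prove logarithmic bounds on payments for a fixed finite-armed instance. Kannan et al. (2017), Chen, Frazier and Kempe (2018) and Agrawal and Tulabandhula (2020) give payment schemes for linear models. We know of no earlier minimax tradeoff between regret and budget, or between regret and duration, for general contextual models.

Our mechanism uses the inverse gap weighting of Abe and Long (1999) and Foster and Rakhlin (2020). Its analysis adapts the induction of Simchi-Levi and Xu (2022). The new elements are the choice of whom to subsidize and a weighted version of that induction, which lets us combine purchased data with the data the market produces for free.

## 3 Model

**Basic Setting.** Firms $n=1,\dots,N$ act in turn. An applicant has characteristics $x$ in a Borel subset $\mathcal X$ of a Euclidean space. These may include group membership and features of the job. Firm $n$ receives a *pool* $S_n$ of $K\ge2$ distinct applicants and hires one of them, $x_n$. Pools are i.i.d. across rounds, and their distribution is otherwise arbitrary.

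Let $P$ be the distribution of a uniformly chosen member of a pool. We assume that $P$ has no atoms. The upper bounds also apply to discrete characteristics, because one can append an irrelevant continuous coordinate. We write $P\phi=\int\phi\,dP$, and $\mathbb E_S$ for the expectation over a fresh pool with everything else held fixed. A *group* is any Borel set $A\subseteq\mathcal X$. Its share is $P(A)$, and it fills the pool with probability
$$u(A)=\Pr[S\subseteq A]\le P(A).$$

Applicants are *independent* if the pool consists of $K$ independent draws from $P$. Pools have *fixed group counts* if $\mathcal X$ is split into two groups and each pool contains a fixed positive number from each, as in Komiyama and Noda (2020).

**Prediction.** Hiring $x_n$ publicly reveals the skill $y_n=f(x_n)+\xi_n$, where the $\xi_n$ are independent standard normal variables. The unknown function $f$ belongs to a *model* $\mathcal F$. This is a set of Borel functions $\mathcal X\to[-1,1]$ that is compact in the supremum norm. Before seeing its pool, firm $n$ computes
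$$\hat f_n\in\arg\min_{g\in\mathcal F}\sum_{s<n}(y_s-g(x_s))^2 .$$

For an integer $1\le d\le N$, the model has *complexity at most $d$* if it is covered by at most $e^d$ supremum-norm balls of radius $d/N$ centered in $\mathcal F$. A finite model has complexity at most $\lceil\log|\mathcal F|\rceil$. A linear model with $p$ features has complexity $O(p\log N)$. By compactness, every fixed model has complexity $o(N)$.

**Mechanism.** The government knows the pool distribution, $\mathcal F$ and $N$, but not $f$. It observes the history and $S_n$, and offers possibly random subsidies $s_n(x)\ge0$. Firm $n$ hires a maximizer of $\hat f_n(x)+s_n(x)$ over $S_n$. Ties in hiring are broken by a fixed order on $\mathcal X$, and all rules are measurable. *Laissez-faire* is the mechanism $s_n\equiv0$.

Let $\hat x_n(S)$ be the applicant whom firm $n$ would hire without subsidies. The *estimated gap* of $x\in S$ is
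$$\gamma_n(x,S)=\hat f_n(\hat x_n(S))-\hat f_n(x).$$

**Regret and Budget.** Define
$$\mathrm{Reg}=\sum_{n=1}^N\Big(\max_{x\in S_n}f(x)-f(x_n)\Big),\qquad \mathrm{Sub}=\sum_{n=1}^Ns_n(x_n).$$
For a given pool distribution, we consider
$$\sup_{\mathcal F}\ \inf_{\text{mechanism}}\ \sup_{f\in\mathcal F}\ \mathbb E[\mathrm{Reg}],$$
where $\mathcal F$ ranges over models of complexity at most $d$. We call this value

- $R^{\rm LF}$ if only laissez-faire is allowed;
- $R^{\rm bud}(B)$ if the mechanism must satisfy $\mathbb E[\mathrm{Sub}]\le B$ for every $f\in\mathcal F$;
- $R^{\rm dur}(\tau)$ if it may pay any amount up to round $\tau$ and nothing afterwards.

Throughout, $\varepsilon=\sqrt{d/N}$. The letters $c$ and $C$ denote positive universal constants that may change between occurrences. The symbol $\asymp$ means equality up to such constants, and $\asymp_K$ allows them to depend on $K$.

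## 4 Laissez-Faire

### 4.1 When the Market Corrects Itself

**Theorem 1 (Criterion for Learning).** Laissez-faire has $\mathbb E[\mathrm{Reg}]=o(N)$ for every model $\mathcal F$ and every $f\in\mathcal F$ if and only if $u(A)>0$ for every group with $P(A)>0$.

*Proof.* See Appendix B.1.

When every member of a pool is underrated, the firm must hire one of them and thereby test its belief. Theorem 1 says that this is the only source of information that works in every model.

The criterion holds for independent applicants. Greedy hiring then learns, for example, any Lipschitz skill function on a cube, under any distribution of characteristics. The criterion fails with fixed group counts, even when the counts are equal.

### 4.2 The Speed of Learning

**Definition 1 (Undetectable Underestimation).** For $0<\eta\le1$ and $0\le\tau\le N$, let
$$\Gamma(\eta,\tau)=\sup\Big\{P\phi\ :\ \phi:\mathcal X\to[0,\eta]\text{ Borel},\quad \mathbb E_S\min_{x\in S}\phi(x)^2\le\frac dN,\quad \tau P\phi^2\le d\Big\}.$$

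The constant function $\varepsilon$ shows that $\Gamma(\eta,\tau)\ge\varepsilon$ whenever $\eta\ge\varepsilon$.

**Theorem 2 (Regret of Laissez-Faire).** For every pool distribution,
$$c\,N\,\Gamma(1,0)\le R^{\rm LF}\le C\,K N\,\Gamma(1,0).$$

*Proof.* See Appendix B.2.

For the upper bound, least squares keeps the squared error small on the hired workers. It therefore keeps the smallest squared error in a typical pool small. For the lower bound, we divide an underrated population into $d$ cells with one unknown coefficient each. A constant fraction of the cells receive unlucky early observations, and the market produces too little evidence to correct them.

### 4.3 Independent Applicants

For independent applicants we can also determine the dependence on $K$.

**Theorem 3 (Exact Rate with Independent Applicants).** For every $P$,
$$R^{\rm LF}\asymp\begin{cases}\sqrt{dN\log(eN/d)}&\text{if }K=2,\\[2pt] N\min\{1,\ K(d/N)^{1/K}\}&\text{if }K\ge3.\end{cases}$$

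*Proof.* See Appendix B.3.

With two applicants per job, laissez-faire comes within a factor $\sqrt{\log N}$ of the best mechanism (Theorem 4). Each further applicant raises the exponent of $N$. The reason is that a group with share $a$ fills a pool only once in $a^{-K}$ rounds. For fixed $d$, worst-case regret passes from $o(N)$ to order $N$ at $K\sim\log N/\log\log N$.

**Remark 1.** Suppose that applicants are independent only conditionally on the job. Jensen's inequality gives $u(A)\ge P(A)^K$, so the upper bounds of Theorem 3 still hold.

**Remark 2.** Pools that mix dissimilar applicants can slow learning. Let $K=2$, and let the two characteristics be standard normal with correlation $-r$, where $0<r<1$. The reverse hypercontractive inequality of Borell (1982) gives $u(A)\ge P(A)^{2/(1-r)}$. A feasible $\phi$ therefore has $P(\phi>t)\le(\varepsilon/t)^{1-r}$, so $\Gamma(1,0)\le\varepsilon^{1-r}/r$. Conversely, the indicator of $(z,\infty)$ with $z^2=2(1-r)\log(1/\varepsilon)$ is feasible and has mean $\varepsilon^{1-r+o(1)}$. For fixed $d$, we obtain $R^{\rm LF}=N^{(1+r)/2+o(1)}$.

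## 5 The Top-Up Mechanism

A government with a limited budget should not pay for information that the market will supply anyway. Let $X$ be a uniformly chosen member of a fresh pool $S$. The *hiring propensity* of $x$ in round $n$ is
$$h_n(x)=\Pr[\hat x_n(S)=x\mid X=x],$$
with $\hat f_n$ held fixed.

**Definition 2 (Top-Up Mechanism).** The parameters are $0<\kappa\le1/(2K)$, $b>0$ and a duration $\tau\ge1$. In round $n\le\tau$, set
$$T_n=\{x:h_n(x)\le\kappa\},\qquad b_n=\frac b{\sqrt n},\qquad p_n(x,S)=\Big(\frac1\kappa+\frac{\gamma_n(x,S)}{b_n}\Big)^{-1}.$$
The government selects at most one applicant, choosing each $x\in S_n\cap T_n$ with probability $p_n(x,S_n)$. It offers $\gamma_n(x,S_n)+b_n$ for hiring the selected applicant. No other subsidies are offered.

The selection probabilities sum to at most $1/2$, and every offer is accepted. Since $p_n\cdot(\gamma_n+b_n)\le b_n$, the expected payment in round $n$, given the past, is at most
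$$K\,b_n\,P(T_n).\tag{1}$$

**Theorem 4 (Optimal Regret for Every Budget).** For $B\ge0$, let $\eta_B=\min\{1,\max\{d/B,\varepsilon\}\}$, with $d/0=\infty$. For every pool distribution,
$$c\,N\,\Gamma(\eta_B,0)\le R^{\rm bud}(B)\le C\,KN\,\Gamma(\eta_B,0).$$
The upper bound is attained by laissez-faire if $B\le d$. Otherwise it is attained by a top-up mechanism whose parameters depend only on $N$, $d$, $B$ and the pool distribution.

*Proof.* See Appendix B.4.

Correcting an error of size $\eta$ in one coefficient takes about $\eta^{-2}$ hires, each of which costs about $\eta$. A budget $B$ spread over $d$ coefficients thus removes the errors larger than $d/B$. The smaller errors are left to the market. Since $\Gamma(\varepsilon,0)=\varepsilon$, a budget of $\sqrt{dN}$ yields regret $\asymp_K\sqrt{dN}$, and a larger budget does not improve this rate.

**Corollary 5 (Price of Correction).** Let $d\le B\le\sqrt{dN}$. With $K\ge3$ independent applicants, $R^{\rm bud}(B)\asymp_K(dN)^{1-1/K}B^{2/K-1}$. With fixed group counts, $R^{\rm bud}(B)\asymp_K dN/B$.

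*Proof.* See Appendix B.6.

With independent applicants, $h_n(x)$ is the $(K-1)$th power of the quantile of $x$ in estimated skill. The optimal rule is then simple to describe. It subsidizes only the lowest-ranked fraction of the population, and that fraction is of order $(B^2/(dN))^{1/K}$.

## 6 Temporary Subsidies

Komiyama and Noda (2020) recommend ending affirmative action once enough data have accumulated. The next theorem measures the cost of ending it at a given date when the model is unrestricted.

**Theorem 6 (Optimal Regret for Every Duration).** For every pool distribution and every integer $1\le\tau\le N$,
$$c\,N\,\Gamma(1,\tau)\le R^{\rm dur}(\tau)\le C\,K^{3/2}N\,\Gamma(1,\tau).$$
The upper bound is attained by a top-up mechanism with $\mathbb E[\mathrm{Sub}]\le\sqrt{dN}$.

*Proof.* See Appendix B.5.

**Corollary 7 (Cost of Stopping Early).** Let $d\le\tau\le N$. With $K\ge3$ independent applicants,
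$$R^{\rm dur}(\tau)\asymp_K\min\Big\{d^{1/K}N^{1-1/K},\ \sqrt{dN}\,(N/\tau)^{\frac{K-2}{2K-2}}\Big\}.$$
With fixed group counts, $R^{\rm dur}(\tau)\asymp_KN\sqrt{d/\tau}$.

*Proof.* See Appendix B.6.

With independent applicants, a program shorter than $d^{1-1/K}N^{1/K}$ rounds does not improve on the laissez-faire rate. In both cases, as $N/d\to\infty$, the rate $\sqrt{dN}$ requires $\tau\asymp_K N$.

## 7 Conclusion

The probability that a group fills an entire pool determines whether a myopic market corrects its errors, how fast it does so, and how much money or time a government needs to do better. In the worst case over models, intervention can be cheap on average but cannot be brief. An average subsidy of $\sqrt{d/N}$ per hire is enough for the optimal rate. In the cases of Corollary 7, the payments must continue for a constant fraction of the horizon.

Particular models can be easier than the worst case, as the Gaussian linear model is. We have also treated budget and duration separately, and have assumed that the government knows the pool distribution. The optimal regret under both restrictions at once remains open, as does the exact dependence on $K$ for general pools.

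## References

Abe, N. and Long, P. M. (1999). Associative reinforcement learning using linear probabilistic concepts. *ICML*.

Agarwal, A., Dudík, M., Kale, S., Langford, J. and Schapire, R. (2012). Contextual bandit learning with predictable rewards. *AISTATS*.

Agrawal, P. and Tulabandhula, T. (2020). Incentivising exploration and recommendations for contextual bandits with payments. arXiv:2001.07853.

Arrow, K. (1973). The theory of discrimination. In *Discrimination in Labor Markets*.

Banihashem, K., Hajiaghayi, M., Shin, S. and Slivkins, A. (2023). Bandit social learning under myopic behavior. *NeurIPS*.

Bastani, H., Bayati, M. and Khosravi, K. (2021). Mostly exploration-free algorithms for contextual bandits. *Management Science*.

Borell, C. (1982). Positivity improving operators and hypercontractivity. *Mathematische Zeitschrift*.

Chen, B., Frazier, P. and Kempe, D. (2018). Incentivizing exploration by heterogeneous users. *COLT*.

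Coate, S. and Loury, G. (1993). Will affirmative-action policies eliminate negative stereotypes? *American Economic Review*.

Foster, D. and Rakhlin, A. (2020). Beyond UCB: Optimal and efficient contextual bandits with regression oracles. *ICML*.

Frazier, P., Kempe, D., Kleinberg, J. and Kleinberg, R. (2014). Incentivizing exploration. *EC*.

Kannan, S., Kearns, M., Morgenstern, J., Pai, M., Roth, A., Vohra, R. and Wu, Z. S. (2017). Fairness incentives for myopic agents. *EC*.

Kannan, S., Morgenstern, J., Roth, A., Waggoner, B. and Wu, Z. S. (2018). A smoothed analysis of the greedy algorithm for the linear contextual bandit problem. *NeurIPS*.

Kim, S.-J. and Oh, M. (2024). Local anti-concentration class: Logarithmic regret for greedy linear contextual bandit. *NeurIPS*.

Komiyama, J. and Noda, S. (2020). On statistical discrimination as a failure of social learning: A multi-armed bandit approach. arXiv:2010.01079.

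Lepage, L.-P. (2024). Experience-based discrimination. *American Economic Journal: Applied Economics*.

Li, D., Raymond, L. and Bergman, P. (2020). Hiring as exploration. NBER working paper.

Oh, M., Iyengar, G. and Zeevi, A. (2021). Sparsity-agnostic Lasso bandit. *ICML*.

Phelps, E. (1972). The statistical theory of racism and sexism. *American Economic Review*.

Raghavan, M., Slivkins, A., Vaughan, J. W. and Wu, Z. S. (2023). Greedy algorithm almost dominates in smoothed contextual bandits. *SIAM Journal on Computing*.

Simchi-Levi, D. and Xu, Y. (2022). Bypassing the monster: A faster and simpler optimal algorithm for contextual bandits under realizability. *Mathematics of Operations Research*.

Slivkins, A., Xu, Y. and Zuo, S. (2025). Greedy algorithm for structured bandits: A sharp characterization of asymptotic success/failure. arXiv:2503.04010.

Tsybakov, A. (2009). *Introduction to Nonparametric Estimation*. Springer.

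Wang, S. and Huang, L. (2018). Multi-armed bandits with compensation. *NeurIPS*.

Wang, Z., Hong, H. and Wang, H. (2026). When greedy sampling explores: KL-regularized contextual bandits without eluder-dimension dependence. arXiv:2609.13564.

## Appendix A: Lemmas

Let $e_n=\hat f_n-f$, and let $x^*=x^*(S)$ maximize $f$ over $S$. Let $\nu_n$ be the distribution of $x_n$ given everything before round $n$, and write $\nu_n(\phi)=\int\phi\,d\nu_n$. For every $x\in S$,
$$f(x^*)-f(x)\le\gamma_n(x,S)+|e_n(x^*)|+|e_n(x)|.\tag{2}$$

### A.1 Lemmas for the Upper Bounds

The first lemma is a standard property of least squares (compare Agarwal et al., 2012). Put $Y_s(g)=(y_s-g(x_s))^2-(y_s-f(x_s))^2$.

**Lemma 8 (Fit).** Under any mechanism, there is a random variable $\Lambda\ge d$ with $\mathbb E\Lambda\le60d$ such that, for all $n\le N$ and $g\in\mathcal F$,
$$\sum_{s<n}\nu_s\big((g-f)^2\big)\le\Lambda+4\sum_{s<n}Y_s(g).\tag{3}$$
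In particular,
$$\sum_{s<n}\nu_s(e_n^2)\le\Lambda.\tag{4}$$

*Proof.* Fix $g$ and let $e=g-f$, so that $Y_s(g)=e(x_s)^2-2\xi_se(x_s)$. Given $x_s$ and the past, the mean of $\exp(-Y_s(g)/4)$ is $\exp(-e(x_s)^2/8)$. This is at most $1-e(x_s)^2/16$, because $|e|\le2$. Hence $\exp Z_n(g)$ is a supermartingale with initial value one, where
$$Z_n(g)=\sum_{s<n}\Big(\frac{\nu_s(e^2)}{16}-\frac{Y_s(g)}4\Big).$$
Let $Z\ge0$ be the maximum of $Z_n(g)$ over $n\le N$ and over the centers $g$ of the cover. The maximal inequality and a union bound give $\Pr[Z\ge z]\le\exp(d-z)$. Therefore $\mathbb EZ\le2d$.

Replacing any $g\in\mathcal F$ by its center changes $\nu_s(e^2)$ by at most $4d/N$. It changes $Y_s(g)$ by at most $(4+2|\xi_s|)d/N$. So (3) holds with
$$\Lambda=20d+16Z+\frac{8d}N\sum_{s\le N}|\xi_s|.$$
Finally, $\sum_{s<n}Y_s(\hat f_n)\le0$, which gives (4). ∎

Define $\lambda_n=2\sqrt{\Lambda N/(dn)}\ge2$. Every hire belongs to its pool, so $\nu_s(e_n^2)\ge\mathbb E_S\min_{x\in S}e_n(x)^2$. Using (4) for $n\ge2$ and $|e_1|\le2$ for $n=1$, we obtain
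$$\mathbb E_S\min_{x\in S}e_n(x)^2\le\frac{4\Lambda}n=\lambda_n^2\varepsilon^2.\tag{5}$$

We will also use the following consequence of Definition 1. For any $\lambda>0$,
$$0\le\phi\le\lambda\eta,\quad\mathbb E_S\min_S\phi^2\le\lambda^2\varepsilon^2,\quad\tau P\phi^2\le\lambda^2d\quad\Longrightarrow\quad P\phi\le\lambda\,\Gamma(\eta,\tau).\tag{6}$$

Next, let $\psi_n(S)$ be the positive part of the conditional mean of
$$f(x^*)-f(x_n)-\tfrac43\gamma_n(x_n,S),$$
given the past and $S_n=S$. The firm's choice implies $\gamma_n(x_n,S_n)\le s_n(x_n)$. Together with (2), this gives
$$\psi_n(S)\le2\max_{x\in S}|e_n(x)|,\qquad \mathbb E[\mathrm{Reg}]\le\tfrac43\mathbb E[\mathrm{Sub}]+\sum_n\mathbb E\big[\mathbb E_S\psi_n\big].\tag{7}$$

**Lemma 9 (Weighted Regret of the Top-Up Mechanism).** Fix a realization of the process under the top-up mechanism. Let $n\le N$ and $t=\min\{n,\tau\}$. For every bounded function $w\ge0$ of the pool,
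$$\mathbb E_S[w\psi_n]\le96\sqrt{\frac{\Lambda}{\kappa t}}\ \|w\|_2+\frac{96\,\Lambda}{b\sqrt t}\,\|w\|_\infty ,$$
where $\|w\|_2^2=\mathbb E_Sw^2$.

*Proof.* We first bound the hiring distribution from below. Let $s\le\tau$ and $\phi\ge0$. Outside $T_s$ we have $h_s>\kappa\ge p_s$, so
$$\mathbb E_S\phi(\hat x_s)=K\,P(h_s\phi)\ge\mathbb E_S\sum_{x\in S\setminus T_s}p_s(x,S)\phi(x).$$
In every pool, no offer is made with probability at least $1/2$. Adding the subsidized hires yields
$$\nu_s(\phi)\ge\tfrac12\,\mathbb E_S\sum_{x\in S}p_s(x,S)\phi(x).\tag{8}$$

By scaling, it suffices to treat $\|w\|_\infty=1$. We may then set $w=0$ wherever $\psi_n=0$, which keeps $w\le1$ and does not increase $\|w\|_2$. For a possibly randomized rule $\pi$ that selects a member of each pool, define
$$L(\pi)=\mathbb E_S\big[w\,(f(x^*)-f(\pi))\big],\quad L_s(\pi)=\mathbb E_S\big[w\,\gamma_s(\pi,S)\big],\quad E_s(\pi)=\mathbb E_S\big[w\,|e_s(\pi)|\big].$$
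Put
$$\beta_t=2\sqrt{\frac{6\Lambda}{\kappa t}}\,\|w\|_2+\frac{36\Lambda}{b\sqrt t}.$$
Keeping $w$ fixed, we prove by induction on $m\le n$ that, for every $\pi$,
$$E_m(\pi)\le\beta_k+\tfrac14L(\pi),\qquad\text{where }k=\min\{m,\tau\}.\tag{9}$$

If $k=1$, then $E_m(\pi)\le2\|w\|_2\le\beta_1$. Suppose that $k\ge2$. There are at least $k/3$ integers in $[k/2,k)$. By (4), one of them, $s$, satisfies $\nu_s(e_m^2)\le3\Lambda/k$. The Cauchy–Schwarz inequality, (8), $w^2\le w$ and $b_s\ge b/\sqrt k$ give
$$E_m(\pi)^2\le\mathbb E_S\big[p_s(\pi,S)e_m(\pi)^2\big]\ \mathbb E_S\Big[\frac{w^2}{p_s(\pi,S)}\Big]\le\frac{6\Lambda}k\Big(\frac{\|w\|_2^2}\kappa+\frac{\sqrt k}bL_s(\pi)\Big).$$
Take square roots and use $\sqrt{yz}\le3y+z/12$. This yields
$$E_m(\pi)\le\tfrac12\beta_k+\tfrac1{12}L_s(\pi).\tag{10}$$

We bound $L_s(\pi)$ by the induction hypothesis at $s$. By (2),
$$L(\hat x_s)\le E_s(x^*)+E_s(\hat x_s)\le2\beta_s+\tfrac14L(\hat x_s).$$
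Thus $L(\hat x_s)\le\frac83\beta_s$, and so $E_s(\hat x_s)\le\frac53\beta_s$. Since $f(\hat x_s)\le f(x^*)$,
$$L_s(\pi)\le L(\pi)+E_s(\hat x_s)+E_s(\pi)\le\tfrac54L(\pi)+\tfrac83\beta_s.$$
Substituting this into (10) and using $\beta_s\le2\beta_k$ gives
$$E_m(\pi)\le\big(\tfrac12+\tfrac49\big)\beta_k+\tfrac5{48}L(\pi),$$
which proves (9).

Finally, let $\pi$ be the hiring rule that the mechanism induces in round $n$. By (2) and (9), $L(\pi)\le L_n(\pi)+2\beta_t+\frac14L(\pi)$. Hence
$$\mathbb E_S[w\psi_n]=L(\pi)-\tfrac43L_n(\pi)\le\tfrac83\beta_t.\qquad∎$$

### A.2 Lemmas for the Lower Bounds

Given $\phi\ge0$, call $x\in S$ *alone* if $\phi$ vanishes on $S\setminus\{x\}$. Define
$$v(\phi)=\mathbb E_S\sum_{x\in S}\phi(x)\mathbf 1\{x\text{ is alone}\}.$$
At most one term of the sum is nonzero. Restricting the sum to $x\in A$ defines a measure in $A$. If $\phi\le1$, this measure is dominated by $KP$ and so has no atoms. We can therefore split $\{\phi>0\}$ into $d$ Borel *cells* that each contribute $v(\phi)/d$.

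**Lemma 10 (Thinning).** For every Borel $\phi:\mathcal X\to[0,1]$, there is a group $A$ such that $\phi'=\phi\mathbf 1_A$ satisfies
$$v(\phi')\ge P\phi/14,\qquad K\,P\phi'^2\le P\phi^2.$$

*Proof.* Assume that $P\phi>0$. Embed $\mathcal X$ in $[0,1]$ by a Borel injection, and partition it into dyadic intervals of length $2^{-\ell}$. Form $A$ by keeping each interval independently with probability $1/(4K)$.

The largest $P$-mass of an interval tends to zero as $\ell\to\infty$. By Chebyshev's inequality, $KP\phi'\to P\phi/4$ and $KP\phi'^2\to P\phi^2/4$ in probability.

Let $J=\mathbb E_S\sum\phi(x)\mathbf 1_A(x)\mathbf 1_A(x')$, where the sum runs over ordered pairs of distinct members of $S$. Distinct points eventually lie in different intervals. The mean of $J$ therefore tends to $K(K-1)P\phi/(4K)^2<P\phi/16$. By Markov's inequality, $J\le P\phi/8$ with probability at least $1/2$ for large $\ell$.

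So some $A$ satisfies $KP\phi'\ge P\phi/5$, $KP\phi'^2\le P\phi^2$ and $J\le P\phi/8$. For this $A$, we have $v(\phi')\ge KP\phi'-J\ge P\phi/14$. ∎

The next lemma is an application of Assouad's method (Tsybakov, 2009).

**Lemma 11 (Statistical Floor).** There is a model with $2^d$ elements in which every mechanism has worst-case expected regret at least $c\sqrt{dN}$.

*Proof.* Lemma 10 with $\phi\equiv1$ gives a group $A$ with $KP(A)\le1$ and $v:=\Pr[|S\cap A|=1]\ge1/14$. Split it into cells $A_1,\dots,A_d$ as above. Let $\Delta=\varepsilon/2$, and let the model consist of the functions $\Delta\sum_j\sigma_j\mathbf 1_{A_j}$ with $\sigma\in\{\pm1\}^d$.

Flipping $\sigma_j$ changes the law of the history by at most $2\Delta^2NKP(A_j)$ in relative entropy. By Pinsker's inequality, the total variation distance is at most $\Delta\sqrt{NKP(A_j)}$. The average of these bounds over $j$ is at most $\Delta\sqrt{N/d}=1/2$.

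In each round, independently of the past, $S_n\cap A$ is a single applicant from $A_j$ with probability $v/d$. Rejecting that applicant costs $\Delta$ if $\sigma_j=1$. Hiring that applicant costs $\Delta$ if $\sigma_j=-1$. The two error probabilities sum to at least one minus the total variation distance. Averaging over uniform $\sigma$ gives expected regret at least $Nv\Delta/4$. ∎

**Lemma 12 (Trap).** Let $\phi:\mathcal X\to[0,\eta]$, with $\eta\le1$, satisfy $\mathbb E_S\min_S\phi^2\le d/N$. There is a model with $2^d$ elements in which a mechanism has worst-case expected regret at least $cNv(\phi)$ whenever either

1. $\mathbb E[\mathrm{Sub}]\le d/\eta$ for every $f$ in the model, or
2. it pays nothing after a round $\tau$ that satisfies $\tau KP\phi^2\le d$.

*Proof.* Let $p>0$ be the probability that a standard Brownian motion $W$ satisfies $W(t)<-t$ for all $t\in[1,3]$. Put $c_0=p/6$ and $v=v(\phi)$. If $v\le16\varepsilon/(pc_0)$, the claim follows from Lemma 11. Assume the opposite.

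*The model.* Let $\chi=c_0\phi\mathbf 1\{\phi\ge v/2\}$ and $m=c_0v/2$. The positive values of $\chi$ lie in $[m,c_0\eta]$. Applicants with $\phi<v/2$ contribute at most $v/2$ to $v(\phi)$, so $v(\chi)\ge m$. From now on, "alone" refers to $\chi$.

Split $\{\chi>0\}$ into cells $A_1,\dots,A_d$ that each contribute $v(\chi)/d$. The model consists of the functions $\sum_j\sigma_j\chi\mathbf 1_{A_j}$ with $\sigma\in\{\pm1\}^d$, and the truth is $f=\chi$. Least squares sets $\hat\sigma_j=-1$ whenever the sum of $\chi(x_s)y_s$ over past hires from $A_j$ is negative.

*A coupling.* Let $V_j$ be the running sum of $\chi(x_s)^2$ over hires from $A_j$. Take independent Brownian motions $W_1,\dots,W_d$, independent of the pools and of the government's randomization. When $x\in A_j$ is hired, generate its noise as
$$\xi=\frac{W_j(V_j+\chi(x)^2)-W_j(V_j)}{\chi(x)}.$$
By the Markov property and induction on the round, the unused increments remain independent Brownian motions given the history. The process therefore has the correct law. The sum that determines $\hat\sigma_j$ equals $V_j+W_j(V_j)$.

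*Many cells receive little data.* Call cell $j$ *locked* if the final value of $V_j$ is at most $3$. Let $G_j$ be the event that $W_j(t)<-t$ on $[1,3]$. Call a hire from $A_j$ *corrective* if $G_j$ holds and $V_j\in[1,3]$ just before the hire.

Each hire adds at most one to $V_j$. So if $G_j$ holds and the cell is not locked, its corrective hires have total $\chi^2$ at least one. Let $H$ be the total of $\chi^2$ over all corrective hires. Then
$$\mathbb E[\text{number of locked cells}]\ge pd-\mathbb EH.$$

At a corrective hire, $x_n$ has estimated skill $-\chi(x_n)$. Every applicant $x'$ has estimated skill at least $-\chi(x')$. With $\mu_n=\min_{S_n}\chi$, the firm's choice therefore implies
$$\chi(x_n)\le\mu_n+s_n(x_n).\tag{11}$$
Multiply by $\chi(x_n)$ and use $\chi\mu_n\le(\chi^2+\mu_n^2)/2$. This gives
$$\chi(x_n)^2\le\mu_n^2+2c_0\eta\,s_n(x_n).$$
Also $\mathbb E\sum_n\mu_n^2\le c_0^2d$.

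In case 1, it follows that $\mathbb EH\le c_0^2d+2c_0d$. In case 2, the first $\tau$ rounds contribute at most $\tau KP\chi^2\le c_0^2d$ in expectation, so $\mathbb EH\le2c_0^2d$. In both cases $\mathbb EH\le pd/2$. The expected number of locked cells is thus at least $pd/2$.

*Locked cells cause regret.* Let $U_j$ be the sum of $\chi(x)$ over all applicants $x\in A_j$ who are alone in their pools during the $N$ rounds. It is a sum of independent variables in $[0,1]$. Its mean is $z=Nv(\chi)/d$, and its variance is at most $z$.

Each such applicant causes regret $\chi(x)$ unless hired, because everyone else in the pool has expected skill zero. The hires from a locked cell have total $\chi$ at most $3/m$. Hence
$$\mathbb E[\mathrm{Reg}]\ge\sum_j\mathbb E\Big[\mathbf 1\{j\text{ locked}\}\Big(U_j-\frac3m\Big)\Big]\ge d\Big(\frac{pz}2-\sqrt z-\frac3m\Big).$$
Our assumption on $v$ gives $z\ge zm\ge(m/\varepsilon)^2\ge64/p^2$. So $\sqrt z$ and $3/m$ are each at most $pz/8$, and
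$$\mathbb E[\mathrm{Reg}]\ge pdz/4\ge pc_0Nv/8.\qquad∎$$

Apart from the case handled by Lemma 11, this proof uses a single true function. That part of the lower bound therefore holds even if the government knows $f$.

### A.3 The Value of $\Gamma$ for Independent Applicants

**Lemma 13.** Suppose that applicants are independent.

(a) If $K=2$, then $\Gamma(1,0)\asymp\varepsilon\sqrt{\log(eN/d)}$.

(b) If $K\ge3$ and $\varepsilon\le\eta\le1$, then $\Gamma(\eta,0)\asymp\eta^{1-2/K}\varepsilon^{2/K}$.

(c) If $K\ge3$ and $1\le\tau\le N$, then $\Gamma(1,\tau)\asymp\min\{\varepsilon^{2/K},\ \varepsilon(N/\tau)^{(K-2)/(2K-2)}\}$.

*Proof.* Let $a(t)=P(\phi>t)$. Then
$$P\phi=\int_0^1a(t)\,dt,\qquad\mathbb E_S\min_S\phi^2=\int_0^12t\,a(t)^K\,dt.$$
A feasible $\phi$ thus has $a(t)\le(\varepsilon/t)^{2/K}$. Since $P$ has no atoms, every distribution on $[0,1]$ is the distribution of some $\phi$.

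(a) Let $\ell=1+2\log(1/\varepsilon)=\log(eN/d)$. The Cauchy–Schwarz inequality gives
$$P\phi\le\varepsilon+\varepsilon\Big(\int_\varepsilon^1\frac{dt}{2t}\Big)^{1/2}\le2\varepsilon\sqrt\ell.$$
For the converse, take $a(t)=\varepsilon/(\sqrt\ell\max\{t,\varepsilon\})$ on $[0,1)$. Then $\int2t\,a^2=\varepsilon^2$ and $\int a\ge\varepsilon\sqrt\ell/2$.

(b) The upper bound is $\int_0^\eta(\varepsilon/t)^{2/K}dt\le3\eta^{1-2/K}\varepsilon^{2/K}$. For the lower bound, take $\phi=\eta\mathbf 1_A$ with $P(A)=(\varepsilon/\eta)^{2/K}$.

(c) Let $a_0=(\tau/N)^{1/(K-1)}$ and $t_0=\sqrt{d/(\tau a_0)}$. Then $(\varepsilon/t_0)^{2/K}=a_0$, and $a_0t_0$ is the second term of the minimum. A feasible $\phi$ also has $a(t)\le d/(\tau t^2)$. Integrating the first tail bound below $t_0$ and the second above $t_0$ gives $P\phi\le4a_0t_0$. Together with (b), this proves the upper bound.

If $t_0\le1$, the function $t_0\mathbf 1_A$ with $P(A)=a_0$ is feasible. If $t_0>1$, then $a_0<\varepsilon^{2/K}$, so $\tau\varepsilon^{2/K}=Na_0^{K-1}\varepsilon^{2/K}<d$. In that case $\mathbf 1_A$ with $P(A)=\varepsilon^{2/K}$ is feasible. ∎

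## Appendix B: Proofs

### B.1 Proof of Theorem 1

*Sufficiency.* Fix $\mathcal F$ and $f$, and let
$$\omega(\delta)=\sup\Big\{\mathbb E_S\max_S|g-f|\ :\ g\in\mathcal F,\ \mathbb E_S\min_S(g-f)^2\le\delta\Big\}.$$
Both expectations are continuous in $g$. If the second is zero, then $u(\{g\ne f\})=0$. The hypothesis then gives $P(g\ne f)=0$, so the first is zero too. By compactness, $\omega(\delta)\to0$ as $\delta\to0$.

The model has complexity $o(N)$, so Lemma 8 applies with $\mathbb E\Lambda=o(N)$. By (2) and (5), the expected regret in round $n$ is at most $2\mathbb E\,\omega(4\Lambda/n)$. For each fixed $\alpha>0$, this tends to zero uniformly over $\alpha N\le n\le N$. The earlier rounds contribute at most $2\alpha N$, and $\alpha$ is arbitrary.

*Necessity.* Suppose that $P(A)>0=u(A)$. Apply Lemma 10 to $\mathbf 1_A$. The resulting $\phi'$ has $v(\phi')>0$ and $\mathbb E_S\min_S\phi'^2=0$. Now apply Lemma 12 with $d=\eta=1$. For all large $N$, its proof uses the model $\{\chi,-\chi\}$ and the truth $\chi$, neither of which depends on $N$. Expected regret is at least $cNv(\phi')$. ∎

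### B.2 Proof of Theorem 2

By (5), (6) and $|e_n|\le2\le\lambda_n$, we have $P|e_n|\le\lambda_n\Gamma(1,0)$. By (2), the expected regret in round $n$ given the past is at most
$$2\,\mathbb E_S\sum_{x\in S}|e_n(x)|\le2K\lambda_n\Gamma(1,0).$$
Since $\sum_n\mathbb E\lambda_n\le32N$, the upper bound follows.

For the lower bound, take any $\phi$ that is feasible for $\Gamma(1,0)$. Lemma 10 gives $\phi'\le\phi$ with $v(\phi')\ge P\phi/14$. Case 1 of Lemma 12, with $\eta=1$, gives $R^{\rm LF}\ge cNP\phi$. Take the supremum over $\phi$. ∎

### B.3 Proof of Theorem 3

The case $K=2$ follows from Theorem 2 and Lemma 13(a). For $K\ge3$, the upper bound follows from Theorem 2, Lemma 13(b) and $\mathrm{Reg}\le2N$.

For the lower bound, choose $A$ with $P(A)=a:=\min\{1/(2K),\varepsilon^{2/K}\}$. Then $u(A)=a^K\le d/N$, and
$$v(\mathbf 1_A)=Ka(1-a)^{K-1}\ge Ka/2.$$
Apply Lemma 12 to $\mathbf 1_A$. ∎

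### B.4 Proof of Theorem 4

*Lower bound.* If $B>\sqrt{dN}$, then $\Gamma(\eta_B,0)=\varepsilon$ and Lemma 11 applies. Otherwise $B\le d/\eta_B$. Apply Lemma 10 and case 1 of Lemma 12 to any $\phi$ that is feasible for $\Gamma(\eta_B,0)$.

*Parameters.* If $B\le d$, the upper bound is Theorem 2. If $B>\sqrt{dN}$, spend only $\sqrt{dN}$. So let $d\le B\le\sqrt{dN}$, and put
$$\eta=\frac dB,\qquad\delta=\frac{\varepsilon^2}{\eta^2}\le1,\qquad\rho=\sup\{P(A):u(A)\le\delta\}.$$
We have $\rho\ge\delta$, because $u\le P$ and $P$ has no atoms. The functions $\eta\mathbf 1_A$ show that $\rho\eta\le\Gamma(\eta,0)$. Use the top-up mechanism with
$$\tau=N,\qquad\kappa=\frac\delta{2K\rho},\qquad b=\frac B{4K\rho\sqrt N}.$$

*Budget.* We claim that $P(T_n)\le2\rho$. Otherwise, choose $A\subseteq T_n$ with $P(A)=2\rho$. If $A$ fills the pool, then $\hat x_n(S)\in A$. Hence
$$u(A)\le KP(h_n\mathbf 1_A)\le2K\rho\kappa=\delta,$$
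which contradicts the definition of $\rho$. By (1), $\mathbb E[\mathrm{Sub}]\le4K\rho b\sqrt N=B$.

*Regret.* Fix $n$ and let $A=\{|e_n|>\lambda_n\eta\}$. By (5), $u(A)\le\delta$, so $P(A)\le\rho$. Let $w$ be the indicator that the pool meets $A$. Then $\|w\|_2^2\le K\rho$, and Lemma 9 gives
$$\mathbb E_S[w\psi_n]\le96K\rho\eta\Big(\sqrt{\frac{2\Lambda N}{dn}}+\frac{4\Lambda}d\sqrt{\frac Nn}\Big).$$

On pools that miss $A$, (7) gives $\psi_n(S)\le2\sum_{x\in S}\min\{|e_n(x)|,\lambda_n\eta\}$. By (5) and (6), these pools contribute at most $2K\lambda_n\Gamma(\eta,0)$. Since $\Lambda\ge d$, the two bounds combine to
$$\mathbb E_S\psi_n\le CK\,\Gamma(\eta,0)\,\frac\Lambda d\sqrt{\frac Nn}.$$
Take expectations, sum over $n$, and use (7) together with $B\le N\varepsilon\le N\Gamma(\eta,0)$. ∎

### B.5 Proof of Theorem 6

*Lower bound.* Let $\phi$ be feasible for $\Gamma(1,\tau)$. Lemma 10 gives $\phi'\le\phi$ with $\tau KP\phi'^2\le d$ and $v(\phi')\ge P\phi/14$. Apply case 2 of Lemma 12.

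*Upper bound.* Use the top-up mechanism with $\kappa=1/(2K)$ and $b=\sqrt{dN}/(2K\sqrt\tau)$. By (1), $\mathbb E[\mathrm{Sub}]\le\sqrt{dN}$.

Fix $n$. Since $\min\{n,\tau\}\ge n\tau/N$, Lemma 9 gives $\mathbb E_S[w\psi_n]\le\alpha\|w\|_2+\alpha'\|w\|_\infty$, where
$$\alpha=96\sqrt K\,\lambda_n\sqrt{\frac d\tau},\qquad\alpha'=192K\varepsilon\,\frac\Lambda d\sqrt{\frac Nn}.$$

We split $\psi_n$ into nonnegative parts $\psi'+\psi''$ with $\|\psi'\|_2\le\alpha$ and $\mathbb E_S\psi''\le\alpha'$. If $\|\psi_n\|_2\le\alpha$, take $\psi''=0$. Otherwise, choose $\theta>0$ so that $\psi'=\min\{\psi_n,\theta\}$ has norm exactly $\alpha$. Taking $w=\psi'$ then gives
$$\alpha^2+\theta\,\mathbb E_S\psi''\le\alpha^2+\theta\alpha',$$
as required.

Let $X$ be a uniformly chosen member of $S$, and define
$$\phi(x)=\min\big\{\mathbb E_S[\psi'(S)\mid X=x],\ 2|e_n(x)|\big\}.$$
By (7), $\psi'(S)\le\sum_{x\in S}\min\{\psi'(S),2|e_n(x)|\}$. Jensen's inequality therefore gives both $\mathbb E_S\psi'\le KP\phi$ and $P\phi^2\le\alpha^2$. Moreover, $\phi\le2|e_n|\le4$. By (5), the hypotheses of (6) hold with $\eta=1$ and $\lambda=96\sqrt K\lambda_n$. Consequently,
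$$\mathbb E_S\psi_n\le96K^{3/2}\lambda_n\Gamma(1,\tau)+\alpha'.$$
Take expectations, sum over $n$, and use (7) together with $\varepsilon\le\Gamma(1,\tau)$. ∎

### B.6 Proof of Corollaries 5 and 7

For independent applicants, substitute parts (b) and (c) of Lemma 13 into Theorems 4 and 6.

With fixed group counts, one of the two groups has $P(A)\ge1/2$ and $u(A)=0$. Multiples of $\mathbf 1_A$ give $\Gamma(\eta,0)\ge\eta/2$ and, for $\tau\ge d$, $\Gamma(1,\tau)\ge\frac12\sqrt{d/\tau}$. The bounds $\Gamma(\eta,0)\le\eta$ and $\Gamma(1,\tau)\le\sqrt{d/\tau}$ hold for every pool distribution. Substitute these into the same theorems. ∎

## Appendix C: Bayesian Firms

Restrict attention to finite models with $\log|\mathcal F|\le d$, and let $\hat f_n$ be the posterior mean under the uniform prior. Theorems 2, 3, 4 and 6 remain true.

For the upper bounds, the posterior is $q(g)\propto\exp(-\frac12\sum_{s<n}Y_s(g))$. Its normalizing constant is at least one, because $Y_s(f)=0$. Hence $\sum_{s<n}Y_s(g)\le2\log(1/q(g))$, and the $q$-average of this bound is at most $2d$. Averaging (3) over $q$ and applying Jensen's inequality gives (4) with $\Lambda+8d$ in place of $\Lambda$. The upper bounds use no other property of the estimator except $|e_n|\le2$.

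For the lower bounds, Lemma 11 does not depend on the estimator. In Lemma 12, the posterior mean on $A_j$ is $\chi\tanh(V_j+W_j(V_j))$. Redefine $G_j$ as the event that $W_j(t)\le-t-1$ on $[1,3]$. A corrective hire then has estimated skill at most $-\chi(x_n)/2$. Inequality (11) holds with its right-hand side doubled, and only the universal constants change.
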